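\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\car}{\curvearrowright}
\newcommand{\emphd}[1]{\textbf{#1}}
\newcommand{\LOCAL}{\mathsf{LOCAL}}

\title{Continuous chromatic numbers of virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Gao--Jackson--Krohne--Seward showed that free actions of $\Z^2$ can always be colored with three colors in a Borel way, but may need four colors if the coloring is to be continuous.
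  We show that this gap can be arbitrarily large: there are bipartite Cayley graphs of abelian groups with Borel chromatic number $3$ and any prescribed continuous chromatic number at least $3$.
  More generally, the largest continuous chromatic number of a $k$-chromatic Cayley graph of a virtually $\Z^d$ group is exactly $(d+1)(k-1)+1$.
  This extends a theorem of Weilacher on two-ended groups to all dimensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Descriptive combinatorics asks how much harder a combinatorial problem becomes when its solution has to be definable.
The basic test problem is proper coloring, and two of the most studied notions of definability are Borelness and continuity.

Group actions supply the standard examples.
A \emphd{marked group} is a pair $(\Gamma,S)$, where $S$ is a finite symmetric generating set of the group $\Gamma$ and $1 \notin S$.
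An action $\Gamma \car X$ has a \emphd{Schreier graph} $G_S^X$, with an edge between $x$ and $sx$ for all $x \in X$ and $s \in S$.
We attach three numbers to $(\Gamma,S)$.
\begin{itemize}
  \item $\chi(\Gamma,S)$ is the chromatic number of the Cayley graph.
  \item The \emphd{Borel chromatic number} $\chi_B(\Gamma,S)$ is the least $n$ such that $G_S^X$ has a Borel proper $n$-coloring for every free Borel action on a standard Borel space $X$.
  \item The \emphd{continuous chromatic number} $\chi_c(\Gamma,S)$ is the least $n$ such that $G_S^X$ has a continuous proper $n$-coloring for every free continuous action on a zero-dimensional Polish space $X$.
\end{itemize}
For infinite $\Gamma$ it suffices to test the last two on the free part of the shift $2^\Gamma$, by results of Seward--Tucker-Drob \cite{ST16} and Bernshteyn \cite{Ber23} respectively.
We always have
\[
  \chi(\Gamma,S) \le \chi_B(\Gamma,S) \le \chi_c(\Gamma,S) \le |S|+1.
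\]
Some of the known values are as follows.

\begin{thm}\label{thm:known}
  \leavevmode
  \begin{enumerate}[label=(\arabic*)]
    \item \textnormal{(Marks \cite{Mar16})}
      The free group of rank $r$, with its usual generators, has $\chi = 2$ and $\chi_B = \chi_c = 2r+1$.
    \item \textnormal{(Gao--Jackson--Krohne--Seward \cite{GJKSc, GJKSb})}
      For $d \ge 2$, the group $\Z^d$, with its usual generators, has $\chi = 2$, $\chi_B = 3$ and $\chi_c = 4$.
    \item \textnormal{(Weilacher \cite{Wei22})}
      For every $k \ge 3$, some two-ended marked group has $\chi = k$ and $\chi_B = 2k-1$.
  \end{enumerate}
\end{thm}

By (1), no function of $\chi$ bounds $\chi_B$.
For the next inequality in the chain, (2) gives a gap of one, and it is natural to ask how much more is possible.

\begin{qn}\label{q:bounded}
  Is the continuous chromatic number of a marked group bounded by a function of its Borel chromatic number?
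\end{qn}

We have not seen this question in print.
It is the continuous counterpart of the questions about gaps between chromatic numbers from \cite{KM} that were answered in \cite{Wei22}.
As far as we know, no marked group with $\chi_B = 3$ and $\chi_c > 4$ was previously known.

The general upper bounds come from asymptotic dimension.
The first inequality below is due to Conley, Jackson, Marks, Seward, and Tucker-Drob.
The second follows from their work in the same way, and we include its proof in Section~\ref{sec:asdim}.

\begin{thm}[Essentially Conley--Jackson--Marks--Seward--Tucker-Drob \cite{CJMST23}]\label{thm:upper}
  Let $(\Gamma,S)$ be a marked group which is virtually $\Z^d$, and let $k = \chi(\Gamma,S)$. Then
  \[
    \chi_B(\Gamma,S) \le 2k-1
    \qquad\text{and}\qquad
    \chi_c(\Gamma,S) \le (d+1)(k-1)+1.
  \]
\end{thm}

The Borel bound does not see $d$, and it is attained when $d = 1$ by Theorem~\ref{thm:known}(3).
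The continuous bound grows with $d$, while the value $4$ in Theorem~\ref{thm:known}(2) does not.

\begin{qn}\label{q:sharp}
  Can the continuous bound in Theorem~\ref{thm:upper} be improved, or even made independent of $d$?
\end{qn}

Our main result answers both questions negatively.
The two bounds are attained simultaneously, for all values of the parameters.

\begin{thm}\label{thm:main}
  For all $d \ge 1$ and $k \ge 2$ there is a marked group $(\Gamma,S)$, with $\Gamma$ the direct product of $\Z^d$ and a finite group, such that
  \[
    \chi(\Gamma,S) = k, \qquad
    \chi_B(\Gamma,S) = 2k-1, \qquad
    \chi_c(\Gamma,S) = (d+1)(k-1)+1.
  \]
\end{thm}

When $k = 2$ the example can be taken to be very simple.

\begin{cor}\label{cor:abelian}
  Let $d \ge 1$, let $\Gamma = \Z^d \times \Z/2$, and let $S = \{-1,0,1\}^d \times \{1\}$. Then
  \[
    \chi(\Gamma,S) = 2, \qquad \chi_B(\Gamma,S) = 3, \qquad \chi_c(\Gamma,S) = d+2.
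  \]
\end{cor}

These results can also be read in Linial's $\LOCAL$ model of distributed computing \cite{Lin92}.
Bernshteyn \cite[Theorem 1.15]{Ber23} proved that a local coloring problem has continuous solutions on all free zero-dimensional actions exactly when a deterministic algorithm solves it in $O(\log^* N)$ rounds on $N$-vertex labeled subgraphs of the Cayley graph.
Thus the graphs in Theorem~\ref{thm:main} can be colored with $(d+1)(k-1)+1$ colors in $O(\log^* N)$ rounds.
We show in Corollary~\ref{cor:local} that saving a single color costs $\Omega(N^{1/d})$ rounds.

Our lower bounds are topological, in the tradition begun by Lov\'asz \cite{Lov78}.
The closest earlier work concerns finite graphs.
Bogdanov \cite{Bog13} constructed graphs in which large balls are $k$-colorable, but which need $(d+1)(k-1)+1$ colors.
Coiteux-Roy et al.\ \cite{CDG24} used them to prove lower bounds for distributed coloring.
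These graphs are modeled on a join of $d+1$ copies of $K_k$.
Each $K_k$ contributes a sphere $S^{k-2}$, the join of these spheres is $S^{(d+1)(k-1)-1}$, and the Borsuk--Ulam theorem does the rest.

There are two obstacles to doing the same with a single Cayley graph:
\begin{enumerate}[label=(\arabic*)]
  \item\label{item:global}
    The whole Cayley graph is $k$-colorable, so the obstruction cannot be one of its subgraphs.
  \item\label{item:join}
    In a join, each factor disappears along a face. In a Cayley graph, all vertices look alike, and nothing can disappear.
\end{enumerate}

We deal with \ref{item:global} by varying the point of the action rather than the graph.
We divide $\Z^d$ into $d+1$ large regions and relabel the finite fibers independently on each region.
A continuous coloring only looks a bounded distance, so near each face of a large simplex it ignores one of the regions.
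Copies of the simplex for the different relabelings therefore fit together into a $d$-dimensional complex on which the coloring is defined.

Because of \ref{item:join}, what lies over this complex is a \emph{product} of spheres, and a product of copies of $S^{k-2}$ has an odd map to $S^{k-2}$.
We therefore arrange for the relabelings to permute the factors, so that no factor can be singled out.
A Borsuk--Ulam theorem for such twisted products (Theorem~\ref{thm:BU}) then recovers the full dimension of the join.
The idea of using a power of $K_k$ whose factors are permuted comes from Weilacher's example \cite{Wei22}, in which two factors are swapped.
Our use of the Euler class of a regular representation follows \cite{FH88, Oza87, Vol96}.

The paper is organized as follows.
Section~\ref{sec:asdim} proves Theorem~\ref{thm:upper}.
Section~\ref{sec:spheres} contains all of the algebraic topology, and only the statement of Theorem~\ref{thm:BU} is used afterwards.
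Section~\ref{sec:wreath} defines the groups and turns colorings of their finite parts into odd maps.
Sections~\ref{sec:local} and~\ref{sec:borel} give the continuous and Borel lower bounds respectively, and can be read in either order.
Section~\ref{sec:proof} assembles the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:abelian}.

\section{Asymptotic dimension}\label{sec:asdim}

We identify $n \in \N$ with $\{0,\ldots,n-1\}$.
For a graph $G$ and $r \ge 1$, let $G^r$ be the graph joining distinct vertices at distance at most $r$ in $G$.

\begin{defn}[Conley--Jackson--Marks--Seward--Tucker-Drob \cite{CJMST23}]
  Let $(\Gamma,S)$ be a marked group acting freely and continuously on a zero-dimensional Polish space $X$, and let $G = G_S^X$.
  The action has \emphd{continuous asymptotic dimension at most $d$} if for every $r \ge 1$ there are clopen sets $U_0,\ldots,U_d$ covering $X$ such that the components of the graphs $G^r \upharpoonright U_i$ have uniformly bounded diameter in $G$.
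\end{defn}

We use two results of \cite{CJMST23}, specialized to our setting.

\begin{thm}[Conley--Jackson--Marks--Seward--Tucker-Drob]\label{thm:cjmst}
  Let $(\Gamma,S)$ be a marked group which is virtually $\Z^d$.
  \begin{enumerate}[label=(\arabic*)]
    \item \textnormal{\cite[Theorem 10.7]{CJMST23}}
      Every free continuous action of $\Gamma$ on a zero-dimensional Polish space has continuous asymptotic dimension at most $d$.
    \item \textnormal{\cite[Theorem 4.8 and Corollary 8.2]{CJMST23}}
      $\chi_B(\Gamma,S) \le 2\chi(\Gamma,S)-1$.
  \end{enumerate}
\end{thm}

The next argument, in which several partial colorings share one color, goes back to \cite{KST84} for finite graphs and to \cite{CM16, CJMST23} in the descriptive setting.

\begin{lem}\label{lem:upper}
  Let $(\Gamma,S)$ be a marked group with $\chi(\Gamma,S) = k$, and let $\Gamma \car X$ be a free continuous action on a zero-dimensional Polish space with continuous asymptotic dimension at most $d$.
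  Then $G = G_S^X$ has a continuous proper coloring with $(d+1)(k-1)+1$ colors.
\end{lem}

\begin{proof}
  Take $U_0,\ldots,U_d$ as in the definition for $r = 3$, and let $V_i = U_i \cup S U_i$.
  Each $V_i$ is clopen.
  Two adjacent points of $V_i$ are within distance $1$ of points of $U_i$ which are at distance at most $3$ from each other.
  Hence there is some $R$ bounding the diameter of every component of every $G \upharpoonright V_i$.

  By freeness, each point of $X$ has a clopen neighborhood containing no two distinct points at distance at most $R$.
  Passing to a countable subcover and making it disjoint, we get a continuous map $X \to \N$ which is injective on each of these components, and so orders each of them linearly.
  Each component is isomorphic to a finite subgraph of the Cayley graph.
  Give it its lexicographically least proper $k$-coloring.
  This defines proper colorings $c_i : V_i \to k$ of $G \upharpoonright V_i$.
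  They are continuous, because the ordered component of $x$ is determined by finitely many locally constant functions of $x$.

  Given $x \in X$, look for the least $i$ with $x \in V_i$ and $c_i(x) \ne k-1$.
  If there is one, give $x$ the color $(i,c_i(x))$, and otherwise give it the color $*$.
  This coloring is continuous and uses at most $(d+1)(k-1)+1$ colors.
  Adjacent points cannot share a color $(i,j)$, since $c_i$ is proper.
  If adjacent points $x,y$ both had color $*$, we could choose $i$ with $x \in U_i$, and then $x,y \in V_i$ and $c_i(x) = c_i(y) = k-1$, which is impossible.
\end{proof}

Theorem~\ref{thm:upper} follows from Theorem~\ref{thm:cjmst} and Lemma~\ref{lem:upper}.

\section{Products of spheres}\label{sec:spheres}

In this section $Q$ is a nontrivial finite elementary abelian $2$-group, written multiplicatively, and $m = |Q|$.
For any set $Z$, we let $Q$ act on $Z^Q$ by $(r \cdot z)_p = z_{rp}$.
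Cohomology has coefficients in $\F_2$.

\begin{defn}
  For $d \ge 0$, let $\Delta^d = \{t \in [0,1]^{d+1} : \sum_i t_i = 1\}$.
  Let $E_d$ be the join of $d+1$ copies of the discrete space $Q$.
  That is, $E_d$ is the quotient of $\Delta^d \times Q^{d+1}$ in which $(t,\bar q)$ and $(t,\bar q')$ are identified if $q_i = q'_i$ whenever $t_i > 0$.
  We write $[t,\bar q]$ for the class of $(t,\bar q)$, and let $Q$ act by $r[t,\bar q] = [t,r\bar q]$, where $r\bar q = (rq_0,\ldots,rq_d)$.
\end{defn}

This action is free, and $E_d$ is a $(d-1)$-connected finite simplicial complex of dimension $d$.

\begin{defn}\label{defn:admissible}
  Let $\Sigma$ be the unit sphere of a Euclidean space.
  A continuous map $\Psi : \Sigma^Q \times E_d \to \R^N$ is \emphd{admissible} if for all $z \in \Sigma^Q$, $e \in E_d$ and $r \in Q$,
  \[
    \Psi(z,e) \ne 0, \qquad
    \Psi(-z,e) = -\Psi(z,e), \qquad
    \Psi(r \cdot z, re) = \Psi(z,e).
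  \]
  Here $-z$ is obtained by negating every coordinate of $z$.
\end{defn}

If $\Sigma \subseteq \R^\ell$, then $(z,[t,\bar q]) \mapsto (t_0 z_{q_0},\ldots,t_d z_{q_d})$ is an admissible map to $\R^{(d+1)\ell}$.
We show that this dimension is optimal.

\begin{thm}\label{thm:BU}
  Let $\ell \ge 1$, let $\Sigma$ be the unit sphere of $\R^\ell$, and let $0 \le d \le m-1$.
  If there is an admissible map $\Sigma^Q \times E_d \to \R^N$, then $N \ge (d+1)\ell$.
\end{thm}

We begin with the top case.

\begin{lem}\label{lem:BU_top}
  Theorem~\ref{thm:BU} holds when $d = m-1$.
\end{lem}

\begin{proof}
  Write $E = E_{m-1}$ and $B = E/Q$.
  Let $V$ be the quotient of the regular representation $\R^Q$ by the constant vectors, and let $V_B = (V \times E)/Q$ be the associated vector bundle over $B$.
  It has rank $m-1$.

  We first claim that its top Stiefel--Whitney class $w_{m-1}(V_B)$ is nonzero.
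  The representation $V$ is the direct sum of the nontrivial real characters of $Q$.
  So $w_{m-1}(V_B)$ is pulled back from the product of all nonzero elements of $H^1(BQ)$.
  This product is nonzero because $H^*(BQ)$ is a polynomial ring on $H^1(BQ)$.
  Since $E$ is $(m-2)$-connected, a model of $BQ$ can be obtained from $B$ by attaching cells of dimension at least $m$.
  Thus $H^{m-1}(BQ) \to H^{m-1}(B)$ is injective, which proves the claim.

  Now let $W = (\R^\ell)^Q$, with unit sphere $S(W)$, and let
  \[
    P = (S(W) \times E)/(Q \times \{\pm 1\}),
  \]
  where $Q$ acts diagonally and $-1$ acts only on $S(W)$.
  The projection $\pi : P \to B$ is the projectivization of the vector bundle $(W \times E)/Q$, which has rank $m\ell$.
  Let $\gamma$ be the tautological line bundle over $P$, and let $x = w_1(\gamma)$.
  By the Leray--Hirsch theorem (see \cite[Chapter 17]{Hus94}), $H^*(P)$ is a free $H^*(B)$-module with basis $1,x,\ldots,x^{m\ell-1}$.

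  Let $\Psi$ be admissible.
  Define $\sigma = (\sigma_1,\sigma_2) : S(W) \times E \to V \oplus \R^N$ as follows.
  Let $\sigma_1(u,e)$ be the image in $V$ of $(\|u_p\|)_{p \in Q}$.
  Let $\sigma_2(u,e) = 0$ if $u_p = 0$ for some $p$, and otherwise let
  \[
    \sigma_2(u,e) = \Big(\min_{p \in Q} \|u_p\|\Big)\, \Psi\Big( \big(u_p/\|u_p\|\big)_{p \in Q},\, e \Big).
  \]
  Since $\Psi$ is bounded, $\sigma$ is continuous.
  If $\sigma_1(u,e) = 0$, then the norms $\|u_p\|$ are all equal, hence all positive, and so $\sigma_2(u,e) \neq 0$.
  Thus $\sigma$ has no zero.

  The map $\sigma_1$ is $Q$-equivariant and even in $u$, while $\sigma_2$ is $Q$-invariant and odd in $u$.
  Therefore $\sigma$ descends to a nowhere vanishing section of $\pi^* V_B \oplus \gamma^{\oplus N}$.
  The top Stiefel--Whitney class of this bundle must then vanish:
  \[
    \pi^* w_{m-1}(V_B) \cdot x^N = 0.
  \]
  As $w_{m-1}(V_B) \ne 0$, the class $x^N$ is not a member of the basis above.
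  So $N \ge m\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BU}]
  Let $\Psi : \Sigma^Q \times E_d \to \R^N$ be admissible.
  For $[t,\bar q] \in E_{m-1}$, put $\tau = t_0 + \cdots + t_d$ and
  \[
    \Psi'(z,[t,\bar q]) =
    \Big( \tau\, \Psi\big(z, [\tau^{-1}(t_0,\ldots,t_d), (q_0,\ldots,q_d)]\big),\;
      t_{d+1} z_{q_{d+1}},\; \ldots,\; t_{m-1} z_{q_{m-1}} \Big),
  \]
  where the first entry is $0$ if $\tau = 0$.
  This is well defined, continuous, and odd in $z$.
  It has no zero, since some $t_i$ is positive.
  It is $Q$-invariant because $(r \cdot z)_{rq} = z_{r^2 q} = z_q$.
  So $\Psi'$ is admissible, and Lemma~\ref{lem:BU_top} gives $N + (m-1-d)\ell \ge m\ell$.
\end{proof}

\section{Colorings of a finite wreath product}\label{sec:wreath}

For the rest of the paper, fix $d \ge 1$ and $k \ge 2$, and fix an elementary abelian $2$-group $Q$ with $|Q| \ge d+1$.

\begin{defn}\label{defn:F}
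  Let $A = (\Z/k)^Q$, written additively, and let $A^\times$ be the set of $a \in A$ with $a_p \ne 0$ for all $p \in Q$.
  Let $F = A \rtimes Q$, so that $qaq^{-1} = q \cdot a$ for $q \in Q$ and $a \in A$.
  Every element of $F$ is uniquely of the form $qa$.
  Let
  \[
    S_F = \{qa : q \in Q,\ a \in A^\times\}.
  \]
\end{defn}

The set $A^\times$ is closed under negation and under the action of $Q$, so $S_F$ is symmetric.
It does not contain the identity.

\begin{lem}\label{lem:adjacent}
  Let $q,q' \in Q$ and $a,a' \in A$.
  Then $(q'a')(qa)^{-1} \in S_F$ if and only if $a_p \ne a'_p$ for all $p \in Q$.
\end{lem}

\begin{proof}
  We have $(q'a')(qa)^{-1} = (q'q)\,b$, where $b = q \cdot (a'-a)$.
  Now $b \in A^\times$ if and only if $a'-a \in A^\times$.
\end{proof}

In other words, $S_F$ defines on $F$ the categorical power $K_k^Q$, with each vertex replaced by $|Q|$ twins.

\begin{defn}\label{defn:Gamma}
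  Let $S = \{-1,0,1\}^d \times S_F \subseteq \Z^d \times F$, and let $\Gamma = \langle S \rangle$.
\end{defn}

Since $(v,s)(0,s)^{-1} = (v,1)$, we have $\Gamma = \Z^d \times \langle S_F \rangle$.
We will work with actions of the possibly larger group $\Z^d \times F$.
Restricting such an action to $\Gamma$ preserves freeness and does not change the graph $G_S^X$.

\begin{lem}\label{lem:chi}
  $\chi(\Gamma,S) = k$.
\end{lem}

\begin{proof}
  Fix $p \in Q$.
  By Lemma~\ref{lem:adjacent}, the map $(v,qa) \mapsto a_p$ is a proper $k$-coloring.
  The elements $(0,a)$, with $a$ a constant vector, lie in $\Gamma$ and form a clique of size $k$.
\end{proof}

We now describe the colorings that can appear on neighboring copies of $F$.

\begin{defn}
  Let $n \in \N$.
  Two maps $\varphi,\varphi' : F \to n$ are \emphd{compatible} if $\varphi(f) \ne \varphi'(sf)$ for all $f \in F$ and $s \in S_F$.
  A map is \emphd{proper} if it is compatible with itself.
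  For $r \in Q$, define $\varphi^r : F \to n$ by $\varphi^r(f) = \varphi(fr)$.
\end{defn}

Compatibility is symmetric because $S_F$ is.
Let $\Sigma$ be the unit sphere of the $(k-1)$-dimensional space $\{y \in \R^{\Z/k} : \sum_i y(i) = 0\}$.
Every point of $\Sigma$ has both a positive and a negative entry.
For $z \in \Sigma^Q$ and $a \in A$, put
\[
  \mu_z(a) = \prod_{p \in Q} \max\{z_p(a_p),\, 0\}.
\]
Then $\mu_z$ is a nonnegative function on $A$ which is not identically zero, and $\mu_z(r \cdot a) = \mu_{r \cdot z}(a)$ for $r \in Q$.

\begin{defn}
  Let $e_0,\ldots,e_{n-1}$ be the standard basis of $\R^n$, and let $\one = \sum_i e_i$.
  For $\varphi : F \to n$ and $z \in \Sigma^Q$, let
  \[
    \Phi_\varphi(z) = \sum_{q \in Q} \sum_{a \in A} \mu_z(a)\, e_{\varphi(qa)} \in \R^n.
  \]
  Let $\Psi_\varphi(z)$ be the image of $\Phi_\varphi(z) - \Phi_\varphi(-z)$ in $\R^n/\R\one \cong \R^{n-1}$.
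\end{defn}

\begin{lem}\label{lem:odd_maps}
  \leavevmode
  \begin{enumerate}[label=(\arabic*)]
    \item\label{item:odd}
      Each $\Psi_\varphi$ is continuous and odd.
    \item\label{item:translate}
      $\Psi_{\varphi^r}(z) = \Psi_\varphi(r \cdot z)$ for all $r \in Q$.
    \item\label{item:convex}
      If $\varphi_1,\ldots,\varphi_h : F \to n$ are proper and pairwise compatible, and $z \in \Sigma^Q$, then every convex combination of $\Psi_{\varphi_1}(z),\ldots,\Psi_{\varphi_h}(z)$ is nonzero.
  \end{enumerate}
\end{lem}

\begin{proof}
  \leavevmode
  \begin{enumerate}[label=(\arabic*)]
    \item This is clear from the definition.
    \item
      In $F$ we have $qar = (qr)(r \cdot a)$.
      Substituting $q' = qr$ and $b = r \cdot a$ gives
      \[
        \Phi_{\varphi^r}(z) = \sum_{q',b} \mu_z(r \cdot b)\, e_{\varphi(q'b)} = \Phi_\varphi(r \cdot z).
      \]
      The same holds with $-z$ in place of $z$.
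    \item
      Suppose $\mu_z(a) > 0$ and $\mu_{-z}(a') > 0$.
      Then $z_p(a_p) > 0 > z_p(a'_p)$ for every $p$, so $a$ and $a'$ differ in every coordinate.
      By Lemma~\ref{lem:adjacent}, $\varphi_i(qa) \ne \varphi_j(q'a')$ for all $i,j$ and all $q,q' \in Q$.
      Hence for convex coefficients $\lambda_i$, the vectors $\sum_i \lambda_i \Phi_{\varphi_i}(z)$ and $\sum_i \lambda_i \Phi_{\varphi_i}(-z)$ have disjoint supports.
      Both are nonnegative and nonzero.
      Their difference thus has a positive entry and a negative entry, and is not a multiple of $\one$. \qedhere
  \end{enumerate}
\end{proof}

Both lower bounds will be witnessed by the same action.

\begin{defn}\label{defn:X}
  Let $Y$ be the product of $d$ copies of the additive group of $2$-adic integers, and let $X = Y \times F^{\Z^d}$.
  Let $\Z^d \times F$ act on $X$ by
  \[
    (v,f)(y,\xi) = \big(y+v,\; u \mapsto f\,\xi(u+v)\big).
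  \]
\end{defn}

The space $X$ is compact, metrizable and zero-dimensional, and the action is continuous.
It is also free: if $(v,f)$ fixes $(y,\xi)$, then $v = 0$, and then $f\xi(0) = \xi(0)$ gives $f = 1$.

\section{Local rules}\label{sec:local}

For $f \in F$ and $\xi \in F^{\Z^d}$, we write $f\xi$ for the map $u \mapsto f\,\xi(u)$.
Norms on $\R^d$ in this section are $\ell_\infty$.

\begin{defn}\label{defn:rule}
  Let $n,T,L \in \N$, and let $D = \{0,\ldots,L\}^d$.
  A \emphd{$T$-local $n$-coloring rule on $D$} is a family of maps $c_v : F^{\Z^d} \to n$, for $v \in D$, such that:
  \begin{enumerate}[label=(\arabic*)]
    \item\label{item:local}
      $c_v(\xi)$ depends only on the values $\xi(u)$ with $\|u-v\| \le T$.
    \item\label{item:proper}
      $c_v(\xi) \ne c_w(s\xi)$ whenever $v,w \in D$, $\|v-w\| \le 1$, $s \in S_F$ and $\xi \in F^{\Z^d}$.
  \end{enumerate}
\end{defn}

The maps $c_v$ are allowed to depend on $v$ arbitrarily.
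So a rule knows exactly where it is in $\Z^d$, and the only thing it lacks is a labeling of the fibers which is consistent over long distances.

\begin{prop}\label{prop:rule}
  Suppose $L > d(d+1)(T+1)$ and there is a $T$-local $n$-coloring rule on $\{0,\ldots,L\}^d$.
  Then $n \ge (d+1)(k-1)+1$.
\end{prop}

\begin{proof}
  We will build an admissible map $\Sigma^Q \times E_d \to \R^{n-1}$.

  First we choose the regions.
  Define affine functions $\beta_0,\ldots,\beta_d$ on $\R^d$ by
  \[
    \beta_i(u) = u_i/L \quad (1 \le i \le d), \qquad \beta_0(u) = 1 - (u_1 + \cdots + u_d)/L.
  \]
  They sum to $1$, so for $u \in \Z^d$ we may let $\iota(u)$ be the least $i$ with $\beta_i(u) \ge 1/(d+1)$.
  For $t \in \Delta^d$, let $\theta(t) = L(t_1,\ldots,t_d)$, so that $\beta_i(\theta(t)) = t_i$ for all $i$.
  Each $\beta_i$ is $(d/L)$-Lipschitz, and $d(T+1)/L < 1/(d+1)$.
  Hence for $u \in \Z^d$,
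  \begin{equation}\label{eq:far}
    t_i = 0 \ \text{ and } \ \|u - \theta(t)\| \le T+1
    \quad\Longrightarrow\quad \iota(u) \ne i.
  \end{equation}

  For $\bar q \in Q^{d+1}$, define $\xi_{\bar q} \in F^{\Z^d}$ by $\xi_{\bar q}(u) = q_{\iota(u)}$.
  For $v \in D$, define $\varphi_{v,\bar q} : F \to n$ by
  \[
    \varphi_{v,\bar q}(f) = c_v(f \xi_{\bar q}).
  \]
  By Definition~\ref{defn:rule}\ref{item:proper}, the maps $\varphi_{v,\bar q}$ and $\varphi_{w,\bar q}$ are compatible whenever $\|v-w\| \le 1$.
  In particular they are proper.
  Also $\xi_{r\bar q} = r\xi_{\bar q}$, so
  \begin{equation}\label{eq:translate}
    \varphi_{v,r\bar q} = (\varphi_{v,\bar q})^r \qquad \text{for } r \in Q.
  \end{equation}

  Next we interpolate between lattice points.
  For $t \in \Delta^d$ and $v \in D$, let
  \[
    \lambda_v(t) = \prod_{i=1}^d \max\{1 - |\theta(t)_i - v_i|,\, 0\}.
  \]
  These functions are continuous and sum to $1$, and $\lambda_v(t) > 0$ only if $\|v-\theta(t)\| < 1$.
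  Define
  \[
    \Psi(z,[t,\bar q]) = \sum_{v \in D} \lambda_v(t)\, \Psi_{\varphi_{v,\bar q}}(z).
  \]

  We claim that $\Psi$ is well defined on $\Sigma^Q \times E_d$.
  Suppose that $t_i = 0$ and $\lambda_v(t) > 0$.
  Every $u \in \Z^d$ with $\|u-v\| \le T$ has $\iota(u) \ne i$, by \eqref{eq:far}.
  So by Definition~\ref{defn:rule}\ref{item:local}, $\varphi_{v,\bar q}$ does not depend on $q_i$, which proves the claim.
  The formula is continuous on the compact space $\Sigma^Q \times \Delta^d \times Q^{d+1}$, so $\Psi$ is continuous.

  It remains to check the three conditions of Definition~\ref{defn:admissible}.
  Any two points $v,w \in D$ with $\lambda_v(t),\lambda_w(t) > 0$ satisfy $\|v-w\| < 2$, hence $\|v-w\| \le 1$.
  Thus $\Psi$ has no zero, by Lemma~\ref{lem:odd_maps}\ref{item:convex}.
  It is odd in $z$ by Lemma~\ref{lem:odd_maps}\ref{item:odd}.
  Finally, \eqref{eq:translate} and Lemma~\ref{lem:odd_maps}\ref{item:translate} give
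  \[
    \Psi_{\varphi_{v,r\bar q}}(r \cdot z) = \Psi_{\varphi_{v,\bar q}}(r \cdot r \cdot z) = \Psi_{\varphi_{v,\bar q}}(z),
  \]
  so $\Psi$ is $Q$-invariant.
  Since $d \le |Q|-1$, Theorem~\ref{thm:BU} applies with $\ell = k-1$, and gives $n-1 \ge (d+1)(k-1)$.
\end{proof}

\begin{cor}\label{cor:cts_lower}
  Let $X$ be as in Definition~\ref{defn:X}.
  Every continuous proper coloring of $G_S^X$ uses at least $(d+1)(k-1)+1$ colors.
\end{cor}

\begin{proof}
  Let $c : X \to n$ be such a coloring.
  By compactness there is $T \in \N$ such that $c(y,\xi)$ is determined by $y$ and the restriction of $\xi$ to $\{-T,\ldots,T\}^d$.
  For $v \in \Z^d$, put
  \[
    c_v(\xi) = c\big((v,1)(0,\xi)\big).
  \]
  Condition \ref{item:local} of Definition~\ref{defn:rule} holds by the choice of $T$.
  For \ref{item:proper}, note that
  \[
    (w,1)(0,s\xi) = (w-v,s)(v,1)(0,\xi),
  \]
  and that $(w-v,s) \in S$ when $\|v-w\| \le 1$.
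  So we have a $T$-local $n$-coloring rule on $\{0,\ldots,L\}^d$ for every $L$, and Proposition~\ref{prop:rule} applies.
\end{proof}

The linear dependence of $L$ on $T$ gives the distributed lower bound mentioned in the introduction.
It is not needed for Theorem~\ref{thm:main}.
Let $G_L$ be the graph on $\{0,\ldots,L\}^d \times F$ with an edge labeled $s$ from $g$ to $sg$, for each $s \in S$ for which both are vertices.
Its components are copies of a labeled subgraph of the Cayley graph of $(\Gamma,S)$, and it has $N = (L+1)^d|F|$ vertices.
A \emphd{$T$-round deterministic $\LOCAL$ algorithm} computes the color of each vertex from its ball of radius $T$, together with the edge labels and vertex identifiers in that ball.
It must succeed for every bijective assignment of identifiers from $\{1,\ldots,N\}$.

\begin{cor}\label{cor:local}
  Every deterministic $\LOCAL$ algorithm which properly colors $G_L$ with $(d+1)(k-1)$ colors takes at least $\frac{L}{d(d+1)} - 1$ rounds.
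\end{cor}

\begin{proof}
  Suppose the algorithm takes $T$ rounds.
  Identify $\{1,\ldots,N\}$ with the vertex set.
  For $\xi \in F^{\Z^d}$, let $I_\xi$ be the assignment of identifiers $I_\xi(u,f) = (u,f\xi(u))$, and let $c_v(\xi)$ be the output at $(v,1)$ under $I_\xi$.
  Condition \ref{item:local} of Definition~\ref{defn:rule} holds, since an edge changes the $\Z^d$-coordinate by at most $1$.

  For $s \in S_F$, the map $(u,f) \mapsto (u,fs)$ is a label-preserving automorphism of $G_L$.
  It sends $(w,1)$ to $(w,s)$ and pulls $I_\xi$ back to $I_{s\xi}$.
  So $c_w(s\xi)$ is the output at $(w,s)$ under $I_\xi$.
  That vertex is adjacent to $(v,1)$ when $\|v-w\| \le 1$, which gives condition \ref{item:proper}.
  By Proposition~\ref{prop:rule}, $L \le d(d+1)(T+1)$.
\end{proof}

\section{Borel colorings}\label{sec:borel}

A Borel coloring need not have bounded range, so the argument of Section~\ref{sec:local} does not apply to it.
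Ergodicity is still enough to define an admissible map over the one-dimensional complex $E_1$.

\begin{prop}\label{prop:borel_lower}
  Let $X$ be as in Definition~\ref{defn:X}.
  Every Borel proper coloring of $G_S^X$ uses at least $2k-1$ colors.
\end{prop}

\begin{proof}
  Let $c : X \to n$ be such a coloring.
  For $x \in X$, define $\varphi_x : F \to n$ by $\varphi_x(f) = c((0,f)x)$.
  Then $\varphi_x$ and $\varphi_{(v,1)x}$ are compatible for every $v \in \{-1,0,1\}^d$.
  Also $\varphi_{(0,r)x} = (\varphi_x)^r$ for $r \in Q$.

  Let $\mathcal C$ be the finite graph whose vertices are the proper maps $F \to n$, with edges given by compatibility.
  The component of $\varphi_x$ in $\mathcal C$ is a $\Z^d$-invariant Borel function of $x$.
  Give $X$ the product $\nu$ of Haar measure on $Y$ and the uniform Bernoulli measure on $F^{\Z^d}$.
  It is invariant under $\Z^d \times F$.
  The action of $\Z^d$ on $(X,\nu)$ is ergodic, being the product of an ergodic action and a mixing one.
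  So the component of $\varphi_x$ is constant almost everywhere.
  Since $Q$ preserves $\nu$, there is a proper $\varphi$ which lies in the same component as $\varphi^r$ for every $r \in Q$.

  For each $r \in Q$, choose a path from $\varphi$ to $\varphi^r$ in $\mathcal C$, and interpolate linearly between the odd maps associated with consecutive vertices of the path.
  By Lemma~\ref{lem:odd_maps}, this gives a continuous map
  \[
    h_r : \Sigma^Q \times [0,1] \to \R^{n-1} \setminus \{0\},
  \]
  odd in the first variable, with $h_r(z,0) = \Psi_\varphi(z)$ and $h_r(z,1) = \Psi_\varphi(r \cdot z)$.
  Define
  \[
    \Psi\big(z,[(t_0,t_1),(q_0,q_1)]\big) = h_{q_0q_1}(q_0 \cdot z,\, t_1).
  \]
  When $t_1 = 0$ this is $\Psi_\varphi(q_0 \cdot z)$, and when $t_0 = 0$ it is $\Psi_\varphi(q_1 \cdot z)$.
  So $\Psi$ is a well-defined continuous map on $\Sigma^Q \times E_1$.
  Replacing $(z,q_0,q_1)$ by $(r \cdot z, rq_0, rq_1)$ changes neither $q_0q_1$ nor $q_0 \cdot z$.
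  Thus $\Psi$ is admissible, and Theorem~\ref{thm:BU} gives $n-1 \ge 2(k-1)$.
\end{proof}

\begin{rmk}
  The proof only uses that $c$ is $\nu$-measurable.
  It also applies to Baire measurable colorings, with ``comeager'' in place of ``conull'', because the action of $\Z^d$ on $X$ is topologically transitive.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $(\Gamma,S)$ be as in Definition~\ref{defn:Gamma}.
  By Lemma~\ref{lem:chi} we have $\chi(\Gamma,S) = k$, so Theorem~\ref{thm:upper} gives the required upper bounds on $\chi_B$ and $\chi_c$.
  The action of $\Gamma$ on the space $X$ of Definition~\ref{defn:X} is free and continuous.
  So Proposition~\ref{prop:borel_lower} and Corollary~\ref{cor:cts_lower} give the matching lower bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
  Write $(\Gamma',S')$ for the marked group in the statement.
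  Its Cayley graph is bipartite and has an edge, so $\chi(\Gamma',S') = 2$.
  Theorem~\ref{thm:upper} then gives $\chi_B(\Gamma',S') \le 3$ and $\chi_c(\Gamma',S') \le d+2$.

  For the lower bounds, take $k = 2$ in Section~\ref{sec:wreath}.
  Then $A^\times$ consists of a single element $\zeta$, which is a central involution of $F$, and $S_F = Q\zeta$.
  So $\Gamma = \Z^d \times \langle \zeta \rangle \times Q$, which we identify with $\Gamma' \times Q$ in such a way that $S = S' \times Q$.
  The quotient $X' = X/Q$ is compact, metrizable and zero-dimensional, and $\Gamma'$ acts on it freely and continuously.
  The quotient map is a continuous graph homomorphism from $G_S^X$ to $G_{S'}^{X'}$.
  Hence Borel and continuous proper colorings of $G_{S'}^{X'}$ pull back to colorings of $G_S^X$ of the same kind.
  By Proposition~\ref{prop:borel_lower} and Corollary~\ref{cor:cts_lower}, they use at least $3$ and $d+2$ colors respectively.
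\end{proof}

Our construction relabels the orbits of a finite subgroup, so it says nothing about free abelian groups.
We do not answer the following.

\begin{qn}
  Is there a function $g : \N \to \N$ such that $\chi_c(\Z^d,S) \le g(\chi_B(\Z^d,S))$ for all $d$ and all finite symmetric generating sets $S$ of $\Z^d$ with $0 \notin S$?
\end{qn}

\end{document}
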